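\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\val}{val}
\newcommand{\an}{{\operatorname{an}}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ep}{\epsilon}

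\begin{document}

\title[Cubical compactification by section rings]
{Cubical compactification of totally degenerate N\'eron models
by section rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a totally degenerate N\'eron model over a complete discrete
valuation ring. Mitsui and Nakamura proved that $\cG$ has an equivariant
Cohen-Macaulay compactification, with boundary of codimension at least two,
polarized by a sheaf which is cubical on $\cG$. We give a short proof.
The compactification is defined as $\Proj$ of the section ring of an ample
cubical sheaf on $\cG$. Its closed fiber is read off from a product rule for
theta series, and the action of $\cG$ comes from the fact that a bounded
concave function on $\bZ$ is constant. Mumford's construction of projective
models, algebraization and ramified base change are not needed.
\end{abstract}
\maketitle
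\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}
Throughout, $R$ is a complete discrete valuation ring with fraction field $K$
and arbitrary residue field $k$, and $S:=\Spec R=\{\eta,0\}$.
We fix an abelian variety $G_{\eta}$ over $K$ and a symmetric ample cubical
invertible sheaf $\cL_{\eta}$ on it. We write $\cG$ for the N\'eron model and
$G$ for its identity component, and say that $\cG$ is
{\it totally degenerate} if $G_0$ is a torus.
Following \cite{MN}, a {\it relative compactification} $(P,i,\cN)$ of $\cG$
extending $(G_{\eta},\cL_{\eta})$ consists of
\begin{enumerate}
\item[(rc1)] an irreducible scheme $P$, proper and flat over $S$;
\item[(rc2)] an open $S$-immersion $i:\cG\to P$ which is an isomorphism on
generic fibers;
\item[(rc3)] an ample invertible sheaf $\cN$ on $P$ whose pullback to
$G_{\eta}$ is a positive power of $\cL_{\eta}$.
\end{enumerate}

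K\"unnemann \cite[3.5]{K98} obtained regular compactifications from the
construction of Mumford \cite{Mumford72} and Faltings-Chai \cite{FC90}.
Their boundaries may contain divisors. Mitsui and Nakamura showed that
these divisors can be avoided at the cost of mild singularities.

\begin{thm}[{\cite[1.1]{MN}}]\label{thm:main}
Every totally degenerate $\cG$ has a relative compactification $(P,i,\cN)$
extending $(G_{\eta},\cL_{\eta})$ with these properties:
\begin{enumerate}
\item[(a)] the scheme $P$ is Cohen-Macaulay;
\item[(b)] the complement of $i(\cG)$ is the singular locus $\Sing(P_0)$ of
$P_0$, and it has codimension at least two in $P$;
\item[(c)] the sheaf $i^*\cN$ is cubical;
\item[(d)] the translation action of $\cG$ on itself extends, via $i$, to an
action on $P$.
\end{enumerate}
\end{thm}

In \cite{MN}, $P$ is built from degeneration data over a finite, possibly
ramified, extension of $R$, by algebraizing a formal quotient of an infinite
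torus embedding. One then has to recognize the N\'eron model inside $P$,
algebraize the action, and descend the result to $R$.

We start from $\cG$ instead. Take an ample cubical sheaf $\cM$ on $\cG$
extending a power of $\cL_{\eta}$, and put
\begin{equation}\label{eq:P}
B_n:=\Gamma(\cG,\cM^{n}),\qquad B:=\bigoplus_{n\geq 0}B_n,\qquad P:=\Proj B.
\end{equation}
This choice is forced by (a)-(c); see Corollary~\ref{cor:unique}.
The scheme $P$ is defined over $R$ and contains $\cG$ from the outset,
and only two things need a real argument.
The first is that $B$ is finitely generated and that $P_0$ is \'etale locally
a monomial hypersurface in an affine toric variety.
This follows from one congruence between theta series
(Lemma~\ref{lemma:product}).
The second is the action. It follows from finite generation by a concavity
argument, which does not use the local structure of $P$.

The main results that we quote are the rigid uniformization of $G_{\eta}$,
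Moret-Bailly's extension of $\cL_{\eta}$ to $\cG$, and Hochster's theorem on
semigroup rings. No result of \cite{MN} is used, but several ideas are
borrowed. The Voronoi polytopes and the normalized monomials of
\S~\ref{sec:algebras} are, up to notation, those of \cite[\S\S~5-6]{MN}.
The study of theta series modulo a uniformizer goes back to
\cite{AN99} and \cite{Nakamura99}, and shrinking the period lattice is a
device of \cite{Mumford72}.
The metric of \S~\ref{sec:metric} is N\'eron's canonical metric \cite{Neron65}.
Its explicit form is due to Hindry and Werner (see \cite[\S~3.1]{dJS}), and its
relation with cubical sheaves to Moret-Bailly \cite[III.1]{MB85}; we reprove
what we need. Expressing the group law through $(g,g')\mapsto(g+g',g-g')$ is
classical \cite{Mumford66}, \cite{LR85}. We know no reference for the concavity
argument. Uniqueness of $P$ and the partially degenerate case, which we do not
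treat, are due to Nakamura \cite{Nakamura24}.
Over a field of characteristic zero, Koll\'ar \cite[Cor.~4-5]{Kollar}
constructs equivariant models by the minimal model program; $\Proj$ of a
section ring appears there too.

The quoted results are stated in \S~\ref{sec:prelim}.
In \S~\ref{sec:metric} we set up the canonical metric, and in
\S~\ref{sec:algebras} we use it to describe $B$ by theta series.
In \S~\ref{sec:P0} we determine the local structure of $P_0$.
Theorem~\ref{thm:main} is deduced in \S~\ref{sec:proof}, and
\S~\ref{sec:examples} illustrates it in dimensions one and two.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and convention}
\label{subsec:notation}
From now on $\cG$ is totally degenerate, with unit section $e$.
Let $s$ be a uniformizer of $R$, $\Omega$ an algebraic closure of $K$,
$v$ the valuation of $\Omega$ with $v(s)=1$, and $R_{\Omega}$ its valuation
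ring. If $Z$ is flat and of finite type over $S$, then each closed point of
$Z_0$ lifts to $Z(R_{\Omega})$ \cite[8.3/8]{Bosch14}.
Two $S$-morphisms from a flat $S$-scheme to a separated one are equal if they
agree on the generic fiber.

A {\it metric} on an invertible sheaf over a $K$-scheme is a function $\nu$ on
its fibers at $\Omega$-points, real-valued on nonzero vectors, such that
$\nu(c\sigma)=v(c)+\nu(\sigma)$ for $c\in\Omega$. The induced metrics on
pullbacks and tensor products are denoted by the same letter.
The difference of two metrics is a function of the base point.
An invertible sheaf $\cF$ on a separated $S$-scheme $Z$ defines a metric
$\nu_{\cF}$ at the points $g\in Z(R_{\Omega})$: it takes the value $0$ on the
generators of $g^*\cF$.

\subsection{Cubical sheaves}
\label{subsec:cubical}
We use the following theorem of Moret-Bailly.

\begin{thm}[{\cite[II.1.2.1, VI.2.1]{MB85}}]\label{thm:MB}
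If $N\geq 1$ kills $\cG_0/G_0$, then $\cL_{\eta}^{2N}$ extends to a cubical
invertible sheaf on $\cG$, and this extension is ample.
\end{thm}

Tensor this extension with its pullback by $[-1]$ and take a power. We obtain
a symmetric, ample, cubical, globally generated sheaf $\cM$ on $\cG$ which
extends a positive power of $\cL_{\eta}$. We fix any such $\cM$ and define $B$
and $P$ by (\ref{eq:P}). Note that $B_0=R$.

Let $\xi(g,g'):=(g+g',g-g')$. Pulling back the cubical structure along
$(g,g')\mapsto(g,g',-g')$ and using symmetry, we get an isomorphism
\begin{equation}\label{eq:alpha}
\alpha:\xi^*(\cM\boxtimes\cM)\simeq\cM^{2}\boxtimes\cM^{2}
\quad\text{on }\cG\times_S\cG.
\end{equation}

\subsection{Uniformization}
\label{subsec:unif}
Suppose that $G_0$ is a split torus with character group $X$. Put
$X^{\vee}:=\Hom(X,\bZ)$ and $T:=\Spec K[w^x;x\in X]$, and define
$\val:T(\Omega)\to X^{\vee}_{\bQ}$ by $\val(z)(x)=v(w^x(z))$.
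The rigid analytic functions on a split torus are the everywhere convergent
Laurent series, and the invertible ones are the nonzero multiples of
characters.

\begin{thm}[{\cite{BL91}, \cite[Ch.~6]{FP04}, \cite[III.8.1-8.2]{FC90}}]
\label{thm:unif}
There are a subgroup $Y\subset T(K)$ and a homomorphism
$p:T^{\an}\to G_{\eta}^{\an}$ such that
\begin{enumerate}
\item $y\mapsto\bar y:=\val(y)$ embeds $Y$ in $X^{\vee}$ with finite index,
and $p$ induces $T^{\an}/Y\simeq G_{\eta}^{\an}$;
\item $p(\val^{-1}(0))=G(R_{\Omega})$, and every geometric component of
$\cG_0$ contains the specialization of a point of $p(T(K))$;
\item $p^*\cM_{\eta}$ has a nowhere vanishing section $\vartheta$, and
translation by $y\in Y$ acts by $y^*\vartheta=a(y)w^{\phi(y)}\vartheta$, where
$a(y)\in K^{\times}$, $\phi\in\Hom(Y,X)$, and the form
$(y,y')\mapsto\bar y'(\phi(y))$ is symmetric and positive definite.
\end{enumerate}
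\end{thm}

Since $\val(T(K))=X^{\vee}$, (1) and (2) give
\begin{equation}\label{eq:integral points}
p^{-1}(\cG(R_{\Omega}))=\val^{-1}(X^{\vee}).
\end{equation}

We scale $\vartheta$ so that $\vartheta(1)$ generates $e^*\cM$. We give
$X^{\vee}_{\bR}$ the inner product with $(\bar y,u)=u(\phi(y))$.
By (3), $a(yy')=a(y)a(y')w^{\phi(y)}(y')$, so
$v(a(y))-\frac12\|\bar y\|^2$ is additive in $y$. Hence there is a function
$q(u)=\frac12\|u\|^2+(\text{a rational linear form})$ on $X_{\bR}^{\vee}$ with
\begin{equation}\label{eq:q}
q(u+\bar y)=q(u)+v(a(y))+u(\phi(y))\qquad(y\in Y).
\end{equation}

\subsection{Semigroup rings}
\begin{lemma}\label{lemma:toric}
Let $\Sigma$ be the semigroup of lattice points in a rational polyhedral
cone, $t\in k[\Sigma]$ a monomial and $Z:=\Spec k[\Sigma]/(t)$.
Then $Z$ is Cohen-Macaulay, and it is smooth over $k$ at each of its regular
points.
\end{lemma}
\begin{proof}
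The domain $k[\Sigma]$ is Cohen-Macaulay by Hochster's theorem
\cite{Hochster72}, \cite[6.3.5]{BH}, hence so is $Z$.
Moreover $Z$ is the base change of a scheme $Z'$ of finite type over the prime
field. By flatness, a regular point of $Z$ lies over a regular point of $Z'$
\cite[23.7]{Matsumura}. The latter is smooth because the prime field is
perfect.
\end{proof}

\section{The canonical metric}
\label{sec:metric}
Until the end of \S~\ref{subsec:free} we assume that $G_0$ is split.

\begin{defn}\label{defn:metric}
Let $\nu$ be the metric on $\cM_{\eta}$ with
$$\nu(\vartheta(z))=q(\val z)\qquad(z\in T(\Omega)).$$
It is well defined by (\ref{eq:q}).
For sections $f_0,\dots,f_r\in B_1$ generating $\cM$, put
$$h(g):=-\min_j\nu(f_j(g))\qquad(g\in G_{\eta}(\Omega)).$$
\end{defn}

\begin{lemma}\label{lemma:metric}
The metric $\nu$ has the following properties:
\begin{enumerate}
\item $\alpha$ is an isometry for $\nu$;
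\item $h$ is bounded;
\item on $\cG(R_{\Omega})$ we have $h=0$ and $\nu=\nu_{\cM}$;
\item $q(X^{\vee})\subset\bZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The pullback of $\alpha$ to $(T\times T)^{\an}$ sends
$\vartheta(zz')\otimes\vartheta(z/z')$ to
$\gamma(z,z')\,\vartheta(z)^2\otimes\vartheta(z')^2$. The function $\gamma$ is
invertible, hence a multiple of a character. With $u=\val z$ and $u'=\val z'$,
the map $\alpha$ therefore changes $\nu$ by
$$v(\gamma(z,z'))+2q(u)+2q(u')-q(u+u')-q(u-u').$$
The quadratic terms cancel, so this is an affine function of $(u,u')$.
It is invariant under $Y\times Y$, hence constant. It vanishes at $z=z'=1$,
since $\alpha$ is an isomorphism over $R$ and $\vartheta(1)$ generates
$e^*\cM$.

(2) Write $p^*f_j=\varphi_j\vartheta$, so that
$-h(p(z))=q(\val z)+\min_jv(\varphi_j(z))$. Choose a product of closed annuli
$U\subset T^{\an}$ with $p(U(\Omega))=G_{\eta}(\Omega)$. The function
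$q\circ\val$ is bounded on $U$. The $\varphi_j$ have no common zero, so
$\sum\psi_j\varphi_j=1$ for some $\psi_j\in\cO(U)$. Elements of $\cO(U)$ have
valuation bounded below. Hence $\min_jv(\varphi_j)$ is bounded on $U$ from
both sides.

(3) On $\cG(R_{\Omega})$ we have $\min_j\nu_{\cM}(f_j)=0$, that is,
$h=\nu_{\cM}-\nu$. In particular $h(e)=0$. As $\alpha$ is an isometry at
$(g,g)$ for both metrics, $h(2g)=4h(g)$ for all $g\in\cG(R_{\Omega})$.
By (2), $h(g)=0$.

(4) If $z\in T(K)$, then $p(z)\in G_{\eta}(K)=\cG(R)$, and
$q(\val z)=\nu_{\cM}(\vartheta(z))\in\bZ$ by (3).
\end{proof}

\section{The graded algebras}
\label{sec:algebras}

\subsection{Voronoi polytopes}
\label{subsec:Voronoi}
For $u\in X^{\vee}$ let
$$\ell_u(x,n):=u(x)+nq(u).$$
By Lemma~\ref{lemma:metric}~(4), this is a $\bZ$-valued linear form on
$X\oplus\bZ$. Let $\Lambda:=X\times\bZ_{>0}$. For $\lambda=(x,n)\in\Lambda$,
put
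$$m(\lambda):=\min_{u\in X^{\vee}}\ell_u(\lambda),\qquad
F(\lambda):=\{u\in X^{\vee};\ \ell_u(\lambda)=m(\lambda)\}.$$
Completing the square, we can write $\ell_u(\lambda)$ as
$\frac n2\|u-\kappa(x/n)\|^2$ plus a term independent of $u$, where
$\kappa:X_{\bR}\to X_{\bR}^{\vee}$ is a rational affine bijection.
So the minimum exists, and $F(\lambda)$ is the finite set of lattice points
nearest to $\kappa(x/n)$. In other words,
\begin{equation}\label{eq:Voronoi}
u\in F(x,n)\iff x/n\in\kappa^{-1}(V(u)),
\end{equation}
where $V(u)=u+V(0)$ is the Voronoi cell of the lattice $X^{\vee}$ at $u$,
a bounded rational polytope. Let $\rho$ be the maximum of the norm on $V(0)$.
Every $F(\lambda)$ has diameter at most $2\rho$.

\subsection{The graded algebra $E$}
For $\lambda=(x,n)\in\Lambda$, put
$$\zeta_{\lambda}:=s^{-m(\lambda)}w^x\vartheta^n.$$
Clearly $m(\lambda+\mu)\geq m(\lambda)+m(\mu)$, with equality if and only if
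$F(\lambda)$ meets $F(\mu)$. In that case
$F(\lambda+\mu)=F(\lambda)\cap F(\mu)$. Thus
\begin{equation}\label{eq:zeta product}
\begin{aligned}
\zeta_{\lambda}\zeta_{\mu}&=\zeta_{\lambda+\mu}
&&\text{if }F(\lambda)\cap F(\mu)\neq\emptyset,\\
\zeta_{\lambda}\zeta_{\mu}&\in sR\,\zeta_{\lambda+\mu}&&\text{otherwise}.
\end{aligned}
\end{equation}

Let $Y$ act on $\Lambda$ by $y(x,n):=(x+n\phi(y),n)$. We have
$y^*(w^x\vartheta^n)=c\,w^{x+n\phi(y)}\vartheta^n$ with $c=w^x(y)a(y)^n$, and
(\ref{eq:q}) gives $\ell_{u+\bar y}(\lambda)=v(c)+\ell_u(y\lambda)$. Hence
\begin{equation}\label{eq:Y action}
y^*\zeta_{\lambda}\in R^{\times}\zeta_{y\lambda},\qquad
F(y\lambda)=F(\lambda)-\bar y.
\end{equation}

\begin{defn}
For $n\geq 1$, let $E_n$ be the $R$-module of all series
$\sum_{x\in X}c_x\zeta_{(x,n)}$ with $c_x\in R$. Put $E_0:=R$ and
$E:=\bigoplus_{n\geq0}E_n$.
\end{defn}

Since $-m(x,n)\geq-u(x)-nq(u)$ for every $u\in X^{\vee}$, the function
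$-m(x,n)$ grows faster than linearly in $x$. So all these series converge on
$T^{\an}$ and can be multiplied term by term. By (\ref{eq:zeta product}) and
(\ref{eq:Y action}), $E$ is a $Y$-stable subring of $\cO(T^{\an})[\vartheta]$.

\begin{prop}\label{prop:B=EY}
The pullback $p^*$ identifies $B$ with $E^Y$.
\end{prop}
\begin{proof}
Let $n\geq 1$. By Theorem~\ref{thm:unif}~(1) and rigid GAGA
\cite[\S~6.3]{Bosch14}, $p^*$ identifies $\Gamma(G_{\eta},\cM_{\eta}^n)$ with
the space of $Y$-invariants in $\cO(T^{\an})\vartheta^n$.
Let $f$ be such a section, and write $p^*f=\varphi\vartheta^n$ with
$\varphi=\sum b_xw^x$.

We claim that $f\in B_n$ if and only if $\nu_{\cM}(f)\geq0$ on
$\cG(R_{\Omega})$. Necessity is clear. If $f\notin B_n$, then
$s^jf\in B_n\setminus sB_n$ for some $j\geq1$. As $\cG_0$ is reduced, $s^jf$
is nonzero at some closed point of $\cG_0$. At a lift of this point
$\nu_{\cM}(f)=-j<0$, which proves the claim.

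By Lemma~\ref{lemma:metric}~(3) and (\ref{eq:integral points}), it follows that
$f\in B_n$ if and only if $v(\varphi(z))+nq(u)\geq0$ whenever
$\val z=u\in X^{\vee}$. By the maximum principle, the minimum of
$v(\varphi(z))$ on $\val^{-1}(u)$ is $\min_x(v(b_x)+u(x))$.
So the condition reads $v(b_x)+\ell_u(x,n)\geq0$ for all $x$ and $u$, which
means $p^*f\in E_n$.
\end{proof}

\subsection{The graded algebra $B'$}
Fix a subgroup $Y'\subset Y$ of finite index such that $\|\bar y\|>4\rho$ for
all $y\in Y'\setminus\{1\}$. By (\ref{eq:Y action}) and the bound on
diameters, for any $\lambda,\mu\in\Lambda$,
\begin{equation}\label{eq:sparse}
F(\lambda)\cap F(y\mu)\neq\emptyset\quad\text{for at most one }y\in Y'.
\end{equation}
Put
$$B':=E^{Y'},\qquad
\theta_{\lambda}:=\sum_{y\in Y'}y^*\zeta_{\lambda}\in B'\quad(\lambda\in\Lambda).$$
The map $\phi$ is injective with finite cokernel, so $Y'$ acts on
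$X\times\{n\}$ freely and with finitely many orbits. By (\ref{eq:Y action}),
$B'_n$ is therefore a free $R$-module of finite rank for $n\geq1$. A basis is
given by the $\theta_{\lambda}$, for $\lambda$ in any set of orbit
representatives. Also $y^*\theta_{\lambda}\in R^{\times}\theta_{y\lambda}$ for
all $y\in Y$.

\begin{lemma}\label{lemma:product}
Let $\lambda,\mu\in\Lambda$. Modulo $sB'$ we have
$$\theta_{\lambda}\theta_{\mu}\equiv
\begin{cases}
\theta_{\lambda+\mu}&\text{if }F(\lambda)\cap F(\mu)\neq\emptyset,\\
0&\text{if }F(\lambda)\cap F(y\mu)=\emptyset\text{ for all }y\in Y'.
\end{cases}$$
\end{lemma}
\begin{proof}
We have $\theta_{\lambda}\theta_{\mu}
=\sum_{y_1,y_2\in Y'}y_1^*(\zeta_{\lambda}\cdot y_2^*\zeta_{\mu})$.
In the second case all terms are divisible by $s$, by (\ref{eq:zeta product}).
In the first case so are the terms with $y_2\neq1$, by (\ref{eq:sparse}), and
the others add up to $\theta_{\lambda+\mu}$. Finally, $B'\cap sE=sB'$.
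\end{proof}

\begin{cor}\label{cor:fg}
The $R$-algebras $B'$ and $B$ are finitely generated, and $B'$ is finite over
$B$.
\end{cor}
\begin{proof}
For $u\in X^{\vee}$, let $\Lambda_u:=\{\lambda\in\Lambda;\ u\in F(\lambda)\}$.
By (\ref{eq:Voronoi}), it is the set of nonzero lattice points in the cone over
$\kappa^{-1}(V(u))\times\{1\}$. By Gordan's lemma it is a finitely generated
semigroup. Choose generators of $\Lambda_u$ for each $u$ in a finite set of
representatives of $X^{\vee}/\val(Y')$. Every $Y'$-orbit in $\Lambda$ meets one
of these $\Lambda_u$, and on $\Lambda_u$ we have
$\theta_{\lambda+\mu}\equiv\theta_{\lambda}\theta_{\mu}$ by
Lemma~\ref{lemma:product}. So the theta series of the chosen generators
generate $B'/sB'$. By Nakayama's lemma in each degree, they generate $B'$.
Since $B=(B')^{Y/Y'}$, the rest is Noether's theorem on invariants of a finite
group.
\end{proof}

\section{The structure of $P_0$}
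\label{sec:P0}
Let $P':=\Proj B'$. Its closed fiber $P'_0=\Proj B'/sB'$ is covered by the
affine open sets $D_+(\theta_{\lambda})$, $\lambda\in\Lambda$.

\subsection{The charts of $P'_0$}
\label{subsec:charts}
Fix $\lambda\in\Lambda$ and put $F:=F(\lambda)$. Let
$$\Sigma_F:=\{(j,\mu)\in\bZ\oplus(X\oplus\bZ);\
j+\ell_u(\mu)\geq0\ \text{for all }u\in F\},$$
let $t$ be the monomial of $(1,0)\in\Sigma_F$, and let
$C_F:=k[\Sigma_F]/(t)$, graded by the last coordinate. The monomials
$\ep_{\mu}$ of $(-\min_{u\in F}\ell_u(\mu),\mu)$, for $\mu\in X\oplus\bZ$, form
a $k$-basis of $C_F$. We have $\ep_{\mu}\ep_{\mu'}=\ep_{\mu+\mu'}$ if some
$u\in F$ minimizes both $\ell_u(\mu)$ and $\ell_u(\mu')$ over $F$, and
$\ep_{\mu}\ep_{\mu'}=0$ otherwise. Since $\ell_u(\lambda)$ is constant on $F$,
we always have $\ep_{\lambda}\ep_{\mu}=\ep_{\lambda+\mu}$. In particular
$\ep_{\lambda}$ is a unit. The part of degree zero of $C_F$ is
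\begin{equation}\label{eq:chart}
C_F^0=k[\Sigma_F^0]/(t),\quad
\Sigma_F^0:=\{(j,x);\ j+u(x)\geq0\ \text{for all }u\in F\}.
\end{equation}

\begin{prop}\label{prop:charts}
There is an isomorphism of graded $k$-algebras
$(B'/sB')[1/\theta_{\lambda}]\simeq C_F$. Hence the open set
$D_+(\theta_{\lambda})$ of $P'_0$ is isomorphic to $\Spec C_F^0$.
\end{prop}
\begin{proof}
Define $\pi:E\to C_F$ by reduction modulo $s$ on $E_0$, and on $E_n$ by
$$\pi\Bigl(\sum_{\mu}c_{\mu}\zeta_{\mu}\Bigr):=
\sum_{F(\mu)\cap F\neq\emptyset}(c_{\mu}\bmod s)\,\ep_{\mu}.$$
The sum on the right is finite by (\ref{eq:Voronoi}). If $F(\mu)$ meets $F$,
then $F(\mu)\cap F$ is the set of minimizers of $\ell_u(\mu)$ over $F$.
So by (\ref{eq:zeta product}), both $\pi(\zeta_{\mu}\zeta_{\mu'})$ and
$\pi(\zeta_{\mu})\pi(\zeta_{\mu'})$ equal $\ep_{\mu+\mu'}$ if
$F(\mu)\cap F(\mu')\cap F\neq\emptyset$, and both vanish otherwise.
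Thus $\pi$ is a ring homomorphism.

By (\ref{eq:sparse}), $\pi(\theta_{\mu})=\ep_{\mu}$ whenever $F(\mu)$ meets
$F$. In particular $\pi(\theta_{\lambda})$ is the unit $\ep_{\lambda}$, and
$\pi$ induces a map $(B'/sB')[1/\theta_{\lambda}]\to C_F$.

To see that it is injective, choose the orbit representatives $\mu$ so that
$F(\mu)$ meets $F$ whenever this is possible. The basis elements
$\theta_{\mu}$ with $F(\mu)\cap F\neq\emptyset$ go to distinct basis elements
of $C_F$, and the others go to $0$. So the others span the kernel of $\pi$ on
$B'/sB'$. They are killed by $\theta_{\lambda}$, by Lemma~\ref{lemma:product}.

To see that it is surjective, it suffices to reach $\ep_{\mu}$ for
$\mu\in\Lambda$, because the image contains $\ep_{\lambda}^{\pm1}$.
Fix $u_0\in F$ and an integer $j>\ell_{u_0}(\mu)-m(\mu)$. For $u\notin F$,
$$\ell_u(\mu+j\lambda)\geq m(\mu)+j(m(\lambda)+1)>\ell_{u_0}(\mu+j\lambda).$$
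Hence $F(\mu+j\lambda)\subset F$, and
$\pi(\theta_{\mu+j\lambda})=\ep_{\mu}\ep_{\lambda}^j$.
\end{proof}

\subsection{The covering $P'\to P$}
\label{subsec:free}
\begin{lemma}\label{lemma:etale}
The morphism $P'_0\to P_0$ is \'etale and surjective.
\end{lemma}
\begin{proof}
Since $B'$ is finite over $B=(B')^{Y/Y'}$, the morphism $P'\to P$ is finite
surjective and is the quotient by $Y/Y'$. Such a quotient is \'etale at every
point with trivial stabilizer \cite[V.2.3]{SGA1}. So let $y\in Y$ fix a point
of $P'_0$, given by a homogeneous prime ideal $\fp\ni s$ of $B'$. We show that
$y\in Y'$.

Among the $\lambda$ with $\theta_{\lambda}\notin\fp$, choose one for which
$F(\lambda)$ has the fewest elements. Then $\theta_{y\lambda}\notin\fp$, so
$\theta_{\lambda}\theta_{y\lambda}\notin\fp$. By Lemma~\ref{lemma:product},
after multiplying $y$ by an element of $Y'$, the set $F(y\lambda)$ meets
$F(\lambda)$ and $\theta_{\lambda+y\lambda}\notin\fp$. Now
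$$F(\lambda+y\lambda)=F(\lambda)\cap(F(\lambda)-\bar y),$$
so $F(\lambda)=F(\lambda)-\bar y$ by the choice of $\lambda$.
As $F(\lambda)$ is finite and nonempty, $\bar y=0$.
\end{proof}

\subsection{The non-split case}
\label{subsec:nonsplit}
We now drop the assumption that $G_0$ is split. A torus splits over a finite
separable extension, so there is a finite \'etale extension $R\subset R^*$
inside $R_{\Omega}$ whose residue field splits $G_0$. The scheme $\cG_{R^*}$ is
the N\'eron model of its generic fiber \cite[1.2/2]{BLR90}. By flat base
change, the section ring of $\cM_{R^*}$ is $B\otimes_RR^*$.

\begin{thm}\label{thm:structure}
The $R$-algebra $B$ is finitely generated. The scheme $P_0$ is Cohen-Macaulay,
and it is smooth over $k$ at each of its regular points.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:fg}, finitely many elements of $B$ generate
$B\otimes_RR^*$ over $R^*$. By faithful flatness they generate $B$.
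Form $P'$ over $R^*$. By Lemma~\ref{lemma:etale}, the composite
$P'_0\to(P_{R^*})_0\to P_0$ is \'etale and surjective. Both assertions on $P_0$
are \'etale local, and they hold for $P'_0$ by Proposition~\ref{prop:charts}
and Lemma~\ref{lemma:toric}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Replacing $\cM$ by a power does not change $P$. By Theorem~\ref{thm:structure}
we may therefore assume that $B$ is generated by elements
$f_0,\dots,f_r\in B_1$. They generate $\cM$ and embed $P$ in $\bP^r_S$.
Put $\cN:=\cO_P(1)$.

\subsection{The relative compactification}
The ring $B$ is a domain containing $R$, so $P$ is integral and flat over $S$.
Since $\cM$ is ample, the canonical morphism $i:\cG\to P$ is an open immersion
\cite[II.4.5.2]{EGA}, and $i^*\cN\simeq\cM$. Since $B\otimes_RK$ is the section
ring of an ample sheaf on the projective variety $G_{\eta}$, the morphism
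$i_{\eta}$ is an isomorphism. This proves (rc1)-(rc3) and (c).
From now on we regard $\cG$ as an open subscheme of $P$.

The fiber $P_{\eta}$ is smooth, $P_0$ is Cohen-Macaulay and $s$ is not a zero
divisor. This proves (a).

Let $W:=P\setminus\Sing(P_0)$. By Theorem~\ref{thm:structure} and flatness,
$W$ is the smooth locus of $P\to S$. Thus $\cG\subset W$. By the N\'eron mapping
property, the identity of $G_{\eta}$ extends to a morphism $W\to\cG$. Its
composite with $i$ is the inclusion of $W$ on the generic fiber, hence
everywhere. So $W=\cG$.

Suppose that $f\in B_n$ with $n\geq1$, and that $D_+(f)$ does not meet $\cG_0$.
Then $f$ vanishes on the reduced scheme $\cG_0$. So $f\in sB_n$, and $D_+(f)$
does not meet $P_0$. Hence $\cG_0$ is dense in the divisor $P_0$, and
$P\setminus\cG$ has codimension at least two in $P$. This proves (b).

\subsection{The action of $\cG$ on $P$}
\label{subsec:action}
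Let $\nu$ and $h$ be as in Definition~\ref{defn:metric}, for $\cG_{R^*}$ and
the sections $f_j$. The extension $R^*/R$ does not affect $\Omega$-points or
$R_{\Omega}$-points, so Lemma~\ref{lemma:metric}~(1)-(3) hold for $\cG$.
Since the $f_j$ generate $\cN$,
$$h=\nu_{\cN}-\nu\qquad\text{on }P(R_{\Omega})=G_{\eta}(\Omega).$$

Consider the sections
$$H_{jl}:=\alpha\bigl(\xi^*(f_j\boxtimes f_l)\bigr)\in
\Gamma(\cG\times_S\cG,\cM^2\boxtimes\cM^2)=B_2\otimes_RB_2.$$
The last equality is flat base change, as $\cG$ and $B_2$ are flat over $R$.
It shows that the $H_{jl}$ extend to sections of $\cN^2\boxtimes\cN^2$ on
$P\times_SP$. Let $g,g'\in G_{\eta}(\Omega)$. By Lemma~\ref{lemma:metric}~(1),
the minimum of the numbers $\nu(H_{jl}(g,g'))$ is $-h(g+g')-h(g-g')$. Therefore
\begin{equation}\label{eq:concave}
0\leq\min_{j,l}\nu_{\cN}(H_{jl}(g,g'))=2h(g)+2h(g')-h(g+g')-h(g-g').
\end{equation}

\begin{lemma}\label{lemma:bpf}
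The sections $H_{jl}$ have no common zero on $P\times_S\cG$.
\end{lemma}
\begin{proof}
There is none on the generic fiber, since the $f_j$ generate $\cM_{\eta}$.
Let $g\in P(R_{\Omega})$ and $g'\in\cG(R_{\Omega})$. Then $h(g')=0$ by
Lemma~\ref{lemma:metric}~(3). Applied to the pairs $(g+ng',g')$,
the inequality (\ref{eq:concave}) says that $n\mapsto h(g+ng')$ is a concave
function on $\bZ$. It is bounded by Lemma~\ref{lemma:metric}~(2), hence
constant. So the right side of (\ref{eq:concave}) is zero. This means that some
$H_{jl}$ does not vanish at the specialization of $(g,g')$. Every closed point
of $(P\times_S\cG)_0$ is such a specialization.
\end{proof}

The $H_{jl}$ thus define a morphism $P\times_S\cG\to\bP_S^{(r+1)^2-1}$. On the
generic fiber it is $\xi$ followed by the Segre embedding. As $P\times_S\cG$ is
flat over $S$, the morphism factors through the closed subscheme $P\times_SP$.
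Its first component is a morphism $P\times_S\cG\to P$ which extends the
addition of $G_{\eta}$. The axioms of an action and the equivariance of $i$
hold on generic fibers, hence over $S$. This proves (d), and
Theorem~\ref{thm:main} follows. \qed

\subsection{Uniqueness}
The definition (\ref{eq:P}) also gives the totally degenerate case of
Nakamura's uniqueness theorem \cite{Nakamura24}.

\begin{cor}\label{cor:unique}
Let $(P_1,i_1,\cN_1)$ be a relative compactification of $\cG$ extending
$(G_{\eta},\cL_{\eta})$ and satisfying {\rm (a)-(c)}. Then there is an
$S$-isomorphism $P_1\simeq P$ which carries $i_1$ to $i$.
\end{cor}
\begin{proof}
A cubical sheaf on $\cG$ is determined up to isomorphism by its generic fiber
\cite[II.1.1]{MB85}. So $i_1^*\cN_1^{d_1}\simeq\cM^{d}$ for some $d,d_1\geq1$.
By (a) and (b), restriction to $\cG$ gives
$\Gamma(P_1,\cN_1^{nd_1})\simeq B_{nd}$ for all $n\geq0$. Now take $\Proj$.
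\end{proof}

\section{Examples}
\label{sec:examples}
Let $G_0$ be split. The sets $F(\lambda)$ are the vertex sets of the Delaunay
cells of $X^{\vee}$, and by \S~\ref{sec:P0} the rings (\ref{eq:chart}) are
\'etale local models of $P_0$.

\begin{example}
Let $\dim G_{\eta}=1$. Then $F$ is one point or two adjacent points, and
$C_F^0$ is $k[z,z^{-1}]$ or $k[z_1,z_2]/(z_1z_2)$. So $P_0$ is a nodal curve
with smooth locus $\cG_0$.
\end{example}

\begin{example}
Let $\dim G_{\eta}=2$. If $X^{\vee}$ has no orthogonal basis, the maximal
Delaunay cells are unimodular triangles, and for these
$C_F^0\simeq k[z_1,z_2,z_3]/(z_1z_2z_3)$; compare \cite[\S~13.3]{MN}.
Otherwise they are the rectangles spanned by an orthogonal basis, and
$C_F^0\simeq k[z_1,\dots,z_4]/(z_1z_2,z_3z_4)$. This ring has embedding
dimension four at the origin, while $\dim P=3$. So ``Cohen-Macaulay'' cannot
be replaced by ``regular'' in Theorem~\ref{thm:main}.
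\end{example}

\begin{thebibliography}{Mum72}

\bibitem[AN99]{AN99} V.~Alexeev and I.~Nakamura,
{\it On Mumford's construction of degenerating abelian varieties},
Tohoku Math. J. {\bf 51} (1999), 399--420.

\bibitem[Bos14]{Bosch14} S.~Bosch,
{\it Lectures on formal and rigid geometry},
Lecture Notes in Math. 2105, Springer, 2014.

\bibitem[BL91]{BL91} S.~Bosch and W.~L\"utkebohmert,
{\it Degenerating abelian varieties}, Topology {\bf 30} (1991), 653--698.

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud,
{\it N\'eron models}, Springer, 1990.

\bibitem[BH98]{BH} W.~Bruns and J.~Herzog,
{\it Cohen-Macaulay rings}, revised edition, Cambridge Univ. Press, 1998.

\bibitem[dJS24]{dJS} R.~de Jong and F.~Shokrieh,
{\it Canonical local heights and Berkovich skeleta}, arXiv:2405.17826.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e,
{\it \'El\'ements de g\'eom\'etrie alg\'ebrique II},
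Publ. Math. IH\'ES {\bf 8} (1961).

\bibitem[FC90]{FC90} G.~Faltings and C.-L.~Chai,
{\it Degeneration of abelian varieties}, Springer, 1990.

\bibitem[FP04]{FP04} J.~Fresnel and M.~van der Put,
{\it Rigid analytic geometry and its applications},
Progr. Math. 218, Birkh\"auser, 2004.

\bibitem[Hoc72]{Hochster72} M.~Hochster,
{\it Rings of invariants of tori, Cohen-Macaulay rings generated by monomials,
and polytopes}, Ann. of Math. {\bf 96} (1972), 318--337.

\bibitem[Kol25]{Kollar} J.~Koll\'ar,
{\it N\'eron models, minimal models, and birational group actions},
arXiv:2502.13800.

\bibitem[K98]{K98} K.~K\"unnemann,
{\it Projective regular models for abelian varieties, semistable reduction,
and the height pairing}, Duke Math. J. {\bf 95} (1998), 161--212.

\bibitem[LR85]{LR85} H.~Lange and W.~Ruppert,
{\it Complete systems of addition laws on abelian varieties},
Invent. Math. {\bf 79} (1985), 603--610.

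\bibitem[Mat86]{Matsumura} H.~Matsumura,
{\it Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[MN22]{MN} K.~Mitsui and I.~Nakamura,
{\it Relative compactification of semiabelian N\'eron models, I},
arXiv:2201.08113.

\bibitem[MB85]{MB85} L.~Moret-Bailly,
{\it Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque {\bf 129} (1985).

\bibitem[Mum66]{Mumford66} D.~Mumford,
{\it On the equations defining abelian varieties I},
Invent. Math. {\bf 1} (1966), 287--354.

\bibitem[Mum72]{Mumford72} D.~Mumford,
{\it An analytic construction of degenerating abelian varieties over complete
rings}, Compositio Math. {\bf 24} (1972), 239--272.

\bibitem[Nak99]{Nakamura99} I.~Nakamura,
{\it Stability of degenerate abelian varieties},
Invent. Math. {\bf 136} (1999), 659--715.

\bibitem[Nak24]{Nakamura24} I.~Nakamura,
{\it Relative compactification of semiabelian N\'eron models, II},
preprint, 2024.

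\bibitem[Ner65]{Neron65} A.~N\'eron,
{\it Quasi-fonctions et hauteurs sur les vari\'et\'es ab\'eliennes},
Ann. of Math. {\bf 82} (1965), 249--331.

\bibitem[SGA1]{SGA1} A.~Grothendieck,
{\it Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. 224, Springer, 1971.

\end{thebibliography}

\end{document}
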